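\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Closed geodesics and the Willmore energy via inversion]{Closed geodesics and the Willmore energy:\\ a short proof by inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Müller, Rupp, and Scharrer bounded the length of closed geodesics from below on immersed spheres whose Willmore energy is less than $6\pi$. We give a short proof of their theorem by inverting the surface at one of its points and estimating the area of large neighborhoods of the geodesic. Self-intersections need no separate treatment, the constant improves, and the bound extends to all closed immersed curves.
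\end{abstract}
\maketitle

\section{Introduction}
Let $f\colon\Sph^2\to\R^n$ be a smooth immersion. We write $g=g_f$ for the induced metric, $\mu$ for its area measure, $A$ for the second fundamental form, $H=\operatorname{tr}_gA$ for the mean curvature vector, and $K$ for the Gauss curvature. The \emph{area} and the \emph{Willmore energy} are
\[
\A(f)\coloneqq\mu(\Sph^2),\qquad \W(f)\coloneqq\frac14\int_{\Sph^2}|H|^2\dd\mu .
\]
By a \emph{closed curve} we mean a smooth immersion $\gamma$ of $\Sph^1$, not necessarily injective. Its length is denoted by $\mathcal L_g(\gamma)$ and its geodesic curvature by $\kappa$. Up to parametrization, the closed curves with $\kappa\equiv0$ are the \emph{closed geodesics}. They exist by Birkhoff \cite{Birkhoff}, and $\ell(\Sph^2,g)$ denotes the infimum of their lengths.

Croke \cite{Croke} bounded $\ell(\Sph^2,g)$ from above by a multiple of the square root of the area. A bound from below requires information on the curvature. Cheeger \cite{Cheeger} obtained one from pointwise curvature bounds, together with bounds on volume and diameter. Heintze--Karcher \cite{HK} derived such an estimate from the volume of tubes around the geodesic, and Petersen--Shteingold--Wei \cite{PSW} adapted this method to integral curvature bounds. For immersed spheres, Müller--Rupp--Scharrer \cite[Theorem 1.1]{MRS} discovered that the single assumption $\W(f)<6\pi$ suffices. The purpose of this note is to give a simpler proof of their theorem.

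\subsection{Main result}
We prove the theorem in the following form, with a constant that does not depend on $n$.

\begin{theorem}\label{thm:main}
Let $C\coloneqq\frac{1}{(2+\pi)\sqrt{6\pi}}$. Every immersion $f\colon\Sph^2\to\R^n$ with $\W(f)<6\pi$ satisfies
\begin{equation}\label{eq:main}
\ell(\Sph^2,g_f)\geq C\,\bigl(6\pi-\W(f)\bigr)\sqrt{\A(f)}.
\end{equation}
More generally, every closed curve $\gamma$ in $(\Sph^2,g_f)$ satisfies
\begin{equation}\label{eq:main_curves}
\mathcal L_{g_f}(\gamma)\geq C\,\Bigl(6\pi-\W(f)-\int_\gamma|\kappa|\dd s\Bigr)\sqrt{\A(f)}.
\end{equation}
\end{theorem}

The only earlier proof of \eqref{eq:main} that we know is the one in \cite{MRS}. There the sphere is cut along the geodesic into tiles. An analysis of the crossings, and a Gauss--Bonnet formula for polygons with nonembedded boundary, show that each tile has total curvature at most $2\pi$. The Michael--Simon inequality provides a tile of large area, to which a diameter estimate and the monotonicity formula with boundary are then applied.

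We do not cut the surface, and we need neither the Michael--Simon inequality nor any formula for domains with boundary. Instead, we invert $f$ at a point of its image far from the geodesic. The result is a complete surface with a Euclidean end, and the negative part of its curvature has integral at most $\W(f)-4\pi$. If the geodesic was short, then its total geodesic curvature $\varepsilon$ after the inversion is small. By the Jacobi equation, the area of its $r$-neighborhood grows at most like $\frac12(\varepsilon+\W(f)-4\pi)r^2$. The Euclidean end forces this area to grow at least like $\pi r^2$. Hence $\W(f)+\varepsilon\geq6\pi$.

The ingredients are classical, and our contribution is their combination. The area estimate, Lemma~\ref{lem:tube}, is a version of the inequality for parallel sets of Fiala \cite{Fiala} and Hartman \cite{Hartman}; see also \cite{BZ}. We prove it in full by the method of \cite{HK}. Sending the radius of a tube to infinity is a known way to obtain Fenchel--Willmore inequalities in nonnegative curvature; see Wang \cite{Wang} and Brendle \cite[Section 6]{Brendle}. Inversion at a point of the surface is a standard device for the Willmore energy, as in Kusner \cite{Kusner}. The pointwise identity \eqref{eq:square} underlies both the conformal invariance of that energy \cite{Chen} and Simon's monotonicity formula \cite{Simon}. Finally, the idea of bounding $\int_\gamma|f-p|^{-1}\dd s$ from below and then choosing $p$ far from the curve is taken from \cite{MRS}.

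\subsection{Optimality discussion}
By \cite[Examples 1.3 and 1.4]{MRS}, the number $6\pi$ cannot be increased, and there is no analogue in higher genus. In our proof, the genus enters only through \eqref{eq:GB} below. Our constant is $C\approx0.045$, whereas the constants in \cite[Theorem 2.2 and Remark 4.2]{MRS} are less than $0.016$. We do not determine the best constant, but it is less than $6.3\,C$.

\begin{example}[The round sphere]
The unit sphere has $\ell=2\pi$ and $\W=\A=4\pi$. Thus \eqref{eq:main} fails for every constant larger than $1/\sqrt{4\pi}\approx0.282$.
\end{example}

\section{Preliminaries}
For a real number $a$ we write $a^-\coloneqq\max\{-a,0\}$.

\subsection{Two integral formulas}
Let $f\colon\Sph^2\to\R^n$ be an immersion. In an orthonormal frame, the Gauss equation reads $\frac14|H|^2-K=\frac14|A_{11}-A_{22}|^2+|A_{12}|^2$. Together with the Gauss--Bonnet theorem, this gives
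\begin{equation}\label{eq:GB}
\frac14|H|^2-K\geq0,\qquad \int_{\Sph^2}\Bigl(\frac14|H|^2-K\Bigr)\dd\mu=\W(f)-4\pi .
\end{equation}
In particular, $\W(f)\geq4\pi$. Next, since $\Delta f=H$, we have for every $q\in\R^n$
\begin{equation}\label{eq:laplace}
\Delta|f-q|^2=4+2\langle f-q,H\rangle .
\end{equation}
Integration over $\Sph^2$ and the Cauchy--Schwarz inequality yield $4\A(f)\leq4\sqrt{\W(f)\A(f)}\max|f-q|$. This is the familiar bound (cf.\ \cite[Lemma 1.1]{Simon})
\begin{equation}\label{eq:radius}
\max_{\Sph^2}|f-q|\geq\sqrt{\A(f)/\W(f)} .
\end{equation}

\subsection{Conformal changes of the metric}
For a unit speed curve $\gamma$ with unit normal $\nu$ in a Riemannian surface $(M,g)$, our sign convention is $\kappa=g(\nabla_{\dot\gamma}\dot\gamma,\nu)$. If $\tilde g=e^{2u}g$ with $u$ smooth, then the standard transformation rules are
\begin{equation}\label{eq:conformal}
\tilde K\dd\tilde\mu=(K-\Delta u)\dd\mu,\qquad \tilde\kappa\dd\tilde s=(\kappa-\partial_\nu u)\dd s .
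\end{equation}
Here and below, quantities with a tilde refer to $\tilde g$.

\section{The neighborhoods of a closed curve and an area estimate}

This section is intrinsic. We use three textbook facts about a closed curve $\gamma$ in a complete connected surface; see for instance \cite[Chapters II and III]{Sakai}. First, every point is joined to $\gamma$ by a shortest path, which is a geodesic orthogonal to $\gamma$. Second, shortest paths have no corners. Third, a geodesic that leaves $\gamma$ orthogonally does not realize the distance to $\gamma$ beyond a focal point. The statements on orthogonality and focal points involve only a short arc around the foot point, so $\gamma$ need not be embedded.

\begin{lemma}\label{lem:tube}
Let $(M,g)$ be a complete, connected, oriented Riemannian surface without boundary. Let $\gamma$ be a closed curve in $M$ of length $L$, and let $d\coloneqq\operatorname{dist}(\,\cdot\,,\gamma(\Sph^1))$. Then for all $r>0$
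\[
\mu(\{d<r\})\leq2Lr+\frac{r^2}{2}\Bigl(\int_\gamma|\kappa|\dd s+\int_MK^-\dd\mu\Bigr).
\]
\end{lemma}

\begin{proof}
To treat both sides of $\gamma$ at once, let $P\subset\R$ be the union of two disjoint compact intervals of length $L$, and parametrize $\gamma$ by arc length on each of them. Let $\nu\colon P\to TM$ be the left unit normal on the first interval and the right unit normal on the second. Taking $\kappa$ with respect to $\nu$, we have $\int_P\kappa^-\dd s=\int_\gamma|\kappa|\dd s$. Define
\[
\Phi(s,t)\coloneqq\exp_{\gamma(s)}(t\nu(s))\qquad\text{for }s\in P,\ t\geq0 .
\]
The Jacobi field $\partial_s\Phi$ along the geodesic $\Phi(s,\cdot)$ is $J(s,t)$ times the parallel transport of $\dot\gamma(s)$, where
\begin{equation}\label{eq:jacobi}
\partial_t^2J=-(K\circ\Phi)J,\qquad J(s,0)=1,\qquad\partial_tJ(s,0)=-\kappa(s).
\end{equation}
Thus $|J|$ is the Jacobian of $\Phi$, and the zeros of $J$ correspond to focal points. Let
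\[
c(s)\coloneqq\sup\{t\geq0\mid d(\Phi(s,t))=t\}\in[0,\infty].
\]
By continuity and the triangle inequality, $d(\Phi(s,t))=t$ holds if and only if $t\leq c(s)$. In particular, the sets $\{c\geq t\}$ are closed, so $c$ is a Borel function.

If a vector $\nu(s)\in TM$ occurs for several parameters $s$, we keep only the smallest one. The set $S\subset P$ of remaining parameters is Borel, since its complement is the union over $j\in\mathbb N$ of the compact sets $\{s\mid\nu(s)=\nu(s')\text{ for some }s'\leq s-1/j\}$. The Borel set
\[
E\coloneqq\{(s,t)\mid s\in S,\ 0<t<c(s)\}
\]
has the following properties, one for each of the three facts above.
\begin{enumerate}[label=(\roman*)]
\item \emph{$\Phi(E)$ has full measure in $M$.} Every $x\in M$ equals $\Phi(s,t)$ for some $s\in S$ and $t=d(x)\leq c(s)$. The graphs $\{t=0\}$ and $\{t=c(s)\}$ are null sets, and so are their images under the smooth map $\Phi$.
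\item \emph{$\Phi$ is injective on $E$.} Suppose that $(s,t),(s',t')\in E$ have the same image $x$. Then $t=d(x)=t'$. Pick $T\in(t,c(s))$, and follow $\Phi(s',\cdot)$ on $[0,t]$ and then $\Phi(s,\cdot)$ on $[t,T]$. This path starts on $\gamma$ and has length $T=d(\Phi(s,T))$, so it has no corner at $x$. Hence the two geodesics coincide, which gives $\nu(s)=\nu(s')$ and $s=s'$.
\item \emph{$J>0$ on $E$.} Indeed, $J(s,0)=1$, and there is no focal point with $t<c(s)$.
\end{enumerate}
By the change of variables formula, every Borel function $\varphi\geq0$ on $M$ therefore satisfies
\begin{equation}\label{eq:fermi}
\int_M\varphi\dd\mu=\int_S\int_0^{c(s)}(\varphi\circ\Phi)\,J\dd t\dd s .
\end{equation}

Put $k(s)\coloneqq\int_0^{c(s)}(K^-\circ\Phi)\,J\dd t$, so that $\int_Sk\dd s=\int_MK^-\dd\mu$ by \eqref{eq:fermi}. Integrating \eqref{eq:jacobi} and using (iii), we find $\partial_tJ\leq\kappa^-+k$ on $E$, and hence $J\leq1+t(\kappa^-+k)$ on $E$. Now \eqref{eq:fermi}, applied to the indicator function of $\{d<r\}$, gives
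\[
\mu(\{d<r\})=\int_S\int_0^{\min\{r,c(s)\}}J\dd t\dd s\leq\int_S\Bigl(r+\frac{r^2}{2}(\kappa^-+k)\Bigr)\dd s .
\]
Since $S\subset P$ and $P$ has measure $2L$, the lemma follows.
\end{proof}

\section{Proof of the main result}

We apply Lemma~\ref{lem:tube} to the inverted surface.

\begin{lemma}\label{lem:6pi}
Let $f\colon\Sph^2\to\R^n$ be an immersion, let $\gamma$ be a closed curve in $(\Sph^2,g_f)$, and let $p\in f(\Sph^2)\setminus f(\gamma(\Sph^1))$. Then
\[
6\pi\leq\W(f)+\int_\gamma|\kappa|\dd s+2\int_\gamma\frac{\mathrm ds}{|f-p|}.
\]
\end{lemma}

\begin{proof}
After a translation, $p=0$. The set $f^{-1}(0)$ is nonempty, and it is finite because $f$ is locally injective. On the connected surface $M\coloneqq\Sph^2\setminus f^{-1}(0)$, the inverted immersion $f/|f|^2$ induces the metric
\[
\tilde g=|f|^{-4}g=e^{2u}g,\qquad u\coloneqq-\log|f|^2 .
\]
Split $f=f^\top+f^\perp$ into its tangential and normal parts. Then $|\nabla u|=2|f^\top|/|f|^2\leq2/|f|$. Moreover, as $H$ is normal, \eqref{eq:laplace} gives
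\begin{equation}\label{eq:square}
-\Delta u=\frac{4+2\langle f,H\rangle}{|f|^2}-\frac{4|f^\top|^2}{|f|^4}=\Bigl|\frac H2+\frac{2f^\perp}{|f|^2}\Bigr|^2-\frac14|H|^2 .
\end{equation}
Thus $K-\Delta u\geq-(\frac14|H|^2-K)$, and \eqref{eq:conformal} and \eqref{eq:GB} imply
\begin{equation}\label{eq:curvatures}
\int_M\tilde K^-\dd\tilde\mu\leq\W(f)-4\pi,\qquad\int_\gamma|\tilde\kappa|\dd\tilde s\leq\int_\gamma|\kappa|\dd s+2\int_\gamma\frac{\mathrm ds}{|f|}.
\end{equation}

Around any point of $f^{-1}(0)$, choose a smooth chart $z$ with values in $\mathbb C$, centered at that point, such that $g=|\mathrm dz|^2$ at $z=0$. As $z\to0$, we have $|f|=(1+o(1))|z|$ and $g=(1+o(1))|\mathrm dz|^2$, the latter in the sense of quadratic forms. The coordinate $w=1/z$ satisfies $|\mathrm dw|^2=|z|^{-4}|\mathrm dz|^2$. Hence, for each $\lambda>1$ there is $\rho>0$ with
\[
\lambda^{-2}|\mathrm dw|^2\leq\tilde g\leq\lambda^2|\mathrm dw|^2\qquad\text{on }\{|w|\geq\rho\}.
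\]
Since this holds at every puncture, $(M,\tilde g)$ is complete. Now fix one puncture, and let $\tilde d$ be the $\tilde g$-distance to $\gamma$. Following radial segments, we see that $\tilde d\leq\lambda|w|+b$ on $\{|w|\geq\rho\}$, where $b\coloneqq\max_{|w|=\rho}\tilde d$. So $\{\tilde d<r\}$ contains the annulus $\{\rho\leq|w|<(r-b)/\lambda\}$, and for large $r$
\[
\tilde\mu(\{\tilde d<r\})\geq\frac{\pi}{\lambda^2}\Bigl(\frac{(r-b)^2}{\lambda^2}-\rho^2\Bigr).
\]
We compare this with Lemma~\ref{lem:tube} for $(M,\tilde g)$, divide by $r^2/2$, and let first $r\to\infty$ and then $\lambda\to1$. The result is
\[
2\pi\leq\int_\gamma|\tilde\kappa|\dd\tilde s+\int_M\tilde K^-\dd\tilde\mu ,
\]
and \eqref{eq:curvatures} completes the proof.
\end{proof}

It remains to choose the point $p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma$ be a closed curve of length $L$, and put $\delta\coloneqq6\pi-\W(f)-\int_\gamma|\kappa|\dd s$. We may assume $\delta>0$, and we have $\delta\leq2\pi$ because $\W(f)\geq4\pi$. Fix $q\in f(\gamma(\Sph^1))$, and let $p\in f(\Sph^2)$ be a point at maximal distance $R\coloneqq|p-q|$ from $q$. Since $\gamma$ is closed, we have $|f-q|\leq L/2$ along $\gamma$, and therefore $|f-p|\geq R-L/2$ along $\gamma$. It follows that
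\[
\delta\,(R-L/2)\leq2L .
\]
Indeed, this is a consequence of Lemma~\ref{lem:6pi} if $R>L/2$, and it is trivial otherwise. Using \eqref{eq:radius} and $\W(f)<6\pi$, we conclude that
\[
(2+\pi)L\geq\Bigl(2+\frac\delta2\Bigr)L\geq\delta R\geq\delta\sqrt{\frac{\A(f)}{6\pi}} .
\]
This is \eqref{eq:main_curves}. Taking the infimum over all closed geodesics gives \eqref{eq:main}.
\end{proof}

\begin{remark}
For a self-intersecting geodesic whose crossing angles all lie in $(\xi,\pi-\xi)$, the threshold is raised to $6\pi+\xi$ in \cite[Corollary 4.3]{MRS}. Our argument never looks at the crossings, and it does not give this supplement to the theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Birkhoff} G.~D. Birkhoff, \emph{Dynamical systems with two degrees of freedom}, Trans. Amer. Math. Soc. \textbf{18} (1917), 199--300.

\bibitem{Brendle} S.~Brendle, \emph{Geometric inequalities and the Alexandrov--Bakelman--Pucci technique}, preprint (2026), arXiv:2603.12025.

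\bibitem{BZ} Yu.~D. Burago and V.~A. Zalgaller, \emph{Geometric inequalities}, Grundlehren Math. Wiss., vol.~285, Springer, Berlin, 1988.

\bibitem{Cheeger} J.~Cheeger, \emph{Finiteness theorems for Riemannian manifolds}, Amer. J. Math. \textbf{92} (1970), 61--74.

\bibitem{Chen} B.-Y. Chen, \emph{Some conformal invariants of submanifolds and their applications}, Boll. Un. Mat. Ital. (4) \textbf{10} (1974), 380--385.

\bibitem{Croke} C.~B. Croke, \emph{Area and the length of the shortest closed geodesic}, J. Differential Geom. \textbf{27} (1988), 1--21.

\bibitem{Fiala} F.~Fiala, \emph{Le problème des isopérimètres sur les surfaces ouvertes à courbure positive}, Comment. Math. Helv. \textbf{13} (1940/41), 293--346.

\bibitem{Hartman} P.~Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. \textbf{86} (1964), 705--727.

\bibitem{HK} E.~Heintze and H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. École Norm. Sup. (4) \textbf{11} (1978), 451--470.

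\bibitem{Kusner} R.~Kusner, \emph{Comparison surfaces for the Willmore problem}, Pacific J. Math. \textbf{138} (1989), 317--345.

\bibitem{MRS} M.~Müller, F.~Rupp, and C.~Scharrer, \emph{Short closed geodesics and the Willmore energy}, J. Differential Geom. \textbf{132} (2026), 429--459. Statement numbers refer to arXiv:2304.01809.

\bibitem{PSW} P.~Petersen, S.~D. Shteingold, and G.~Wei, \emph{Comparison geometry with integral curvature bounds}, Geom. Funct. Anal. \textbf{7} (1997), 1011--1030.

\bibitem{Sakai} T.~Sakai, \emph{Riemannian geometry}, Transl. Math. Monogr., vol.~149, Amer. Math. Soc., Providence, RI, 1996.

\bibitem{Simon} L.~Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. \textbf{1} (1993), 281--326.

\bibitem{Wang} X.~Wang, \emph{Remark on an inequality for closed hypersurfaces in complete manifolds with nonnegative Ricci curvature}, arXiv:2101.07660.

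\end{thebibliography}
\end{document}
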